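# Fiber-optic two-way quantum time transfer at the quantum limit with mismatched sources and slow detectors

Claude

*Autonomous unpublished manuscript*

**Abstract:** Two-way quantum time transfer over fiber is limited in precision by detector jitter and in accuracy by the spectral mismatch of its two photon-pair sources. In this paper, we derive the exact quantum limit on the clock offset when the fiber dispersion is unknown and the two source spectra are arbitrary. The limit is set by the harmonic mean of the two spectra. We then construct a local measurement that attains it with slow detectors and has no mismatch bias for narrow frequency bins. No adaptive protocol with the same transmitted spectra, including one that uses squeezed light, can improve the standard deviation by more than a factor $(1-\eta)^{-1/2}$, where $\eta$ is the largest link transmissivity. For the photon number and bandwidth of the reported 50 km experiment, the counting-noise time deviation at 7 s falls from 2.6 ps to 22 fs. The source mismatch that caused a 524.7 ps bias in that experiment costs at most 6% in precision. All results are theoretical.

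## Introduction:

Navigation, geodesy and the comparison of atomic clocks all require distant time scales to be synchronized. Two-way transfer does this without knowledge of the path delay, because the delay is common to both directions. Its quantum version records the arrival times of frequency-entangled photon pairs [1]. Over 50 km of fiber, Hong et al. obtained a time deviation (TDEV) of 2.6 ps at 7 s and 54.6 fs at 57300 s [2]. They also found that a 0.70 nm difference between the two sources shifted the offset by 524.7 ps. The method has since reached 103 km of urban fiber, with 3.67 ps at 10 s [3], and 250 km, with 0.6 ps at 10240 s [4]. A 2026 assessment identifies detector jitter as the main obstacle to better precision [5], and source wavelength uncertainty dominates the error budget of [3].

Several ingredients of a remedy are known. Harris showed that modulators allow slow detectors to resolve biphoton correlations [6]. Seshadri et al., in the work closest to our receiver, measured one-way delay changes to ±0.04 ps by frequency-bin interference [7]. Nonlocal modulation has also been run from distributed clocks [8]. Quantum limits on delay estimation have been derived for known channels [9–11]. With laser light, two-way transfer has been performed with two optical tones [12], and with frequency combs at about twice the shot-noise limit [13]. To our knowledge, the best precision with unknown dispersion and unequal spectra has not been determined, and no two-way photon-pair scheme has been shown to reach it.

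In this paper, we determine that precision (Theorem 1) and attain it (Theorem 2). We evaluate the gain for the links of [2, 3] and bound the bias left by frequency bins of finite width (Proposition 3). No experiment or simulation is reported. The numerical values follow from the formulas and from published parameters.

## Proposed setup:

**Link.** Clock B reads $\theta$ ahead of clock A. The light occupies frequency bins $\omega_1<\dots<\omega_d$, treated as narrow lines until finite widths are introduced below. Each site transmits and receives through the same polarizer and bin filters. By reciprocity, bin $j$ then has the same transmissivity $\eta_j<1$ and phase $\Phi_j$ in both directions. Since $e^{-i\omega t_A}=e^{-i\omega t_B}e^{i\omega\theta}$, light sent from A or from B acquires, in local time, the phase

$$\phi_j^A=\Phi_j+\omega_j\theta+\gamma,\qquad \phi_j^B=\Phi_j-\omega_j\theta-\gamma. \tag{1}$$

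The $\Phi_j$ are arbitrary and unknown, so dispersion of every order is included. The unknown constant $\gamma$ expresses that the optical carriers are not referenced to the clocks, as in [1–4]. Methods that count optical carrier cycles are outside this model. All parameters are constant during one run. The internal phases of the terminals and the Sagnac delay are assumed calibrated and subtracted.

**Sources.** Each site has a weak, continuously pumped source. It emits a Poisson number of pairs, each in a state $\sum_j\sqrt{p_j}\,|j\rangle_s|j\rangle_i$, where the $p_j$ may differ between the sites. The signal is sent through the link. The idler, whose frequency is the pump frequency minus $\omega_j$, stays at the source.

Let $a_j$ and $b_j$ be the mean numbers of signal photons delivered in bin $j$ per run from A and from B. They can be measured by counting and are taken as known. Define

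$$w_j=\frac{a_jb_j}{a_j+b_j},\qquad c=\frac{\sum_j w_j\omega_j}{\sum_j w_j},\qquad y_j=\omega_j-c,\qquad F=16\sum_j w_jy_j^2, \tag{2}$$

with $w_j=0$ for an empty bin. We assume $F>0$. For continuous spectra the sums are read as integrals.

**Pairing of bins.** Put $m_j=w_j|y_j|$. Because $\sum_j w_jy_j=0$, the bins below $c$ and those above $c$ have the same total $m_j$. Hence there are numbers $g_{jk}\ge0$, indexed by $y_j<0<y_k$, with

$$\sum_k g_{jk}=m_j,\qquad \sum_j g_{jk}=m_k. \tag{3}$$

Matching the two sides greedily gives a solution with at most $d-1$ nonzero entries. This is the classical decomposition of a distribution into two-point distributions with a common mean. We call each pair $e=(j,k)$ with $g_e>0$ a *class*, and write

$$\Delta_e=\omega_k-\omega_j=|y_j|+|y_k|.$$

If $w$ is symmetric about $c$, each bin can simply be paired with its mirror image.

**Analyzers.** At each detector bank the bins are separated and shifted to a common frequency. The shifters are driven by the local clock, and this is how the clock enters the measurement. Passive interferometers follow.

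- The idler bins enter a network with matrix $H/\sqrt D$, where $H$ is a real Hadamard matrix with entries $\pm1$ and $D\ge d$ is a power of two. The output port is $x$.
- The receiver directs a fraction $g_e/m_j$ of signal bin $j$ and a fraction $g_e/m_k$ of bin $k$ to class $e$. It combines them on a balanced beam splitter with an adjustable phase $\chi_e$. The output port is $s=\pm1$.

Each coincidence in class $e$ is given the score $z=sH_{xj}H_{xk}$, and $Y_e$ is the sum of the scores in a run. Time tags serve only to identify coincidences. Scores are computed afterwards, so no feed-forward between the photons is needed.

## Results and Analysis:

### Precision limit

We first bound what any measurement can achieve. A *general protocol* is any finite sequence of uses of the link, in either direction, interleaved with operations that do not depend on the parameters in Eq. (1). This allows squeezing, stored entanglement, round trips and feedback. For such a protocol, $a_j/\eta_j$ and $b_j/\eta_j$ are upper bounds, valid at all parameter values, on the mean photon numbers launched into bin $j$.

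**Theorem 1.** *Set $K=F$ for an arbitrary joint measurement on the pairs from the two sources. For a general protocol, set*

$$K=16\min_{c'}\sum_j\frac{w_j(\omega_j-c')^2}{1-\eta_j}\le\frac{F}{1-\max_j\eta_j}. \tag{4}$$

*Every locally unbiased estimator of $\theta$ has variance at least $1/K$. Every estimator, biased or not, has worst-case mean squared error at least $1/(K+\pi^2/\ell^2)$ over $|\theta-\theta_0|\le\ell$ and all $\Phi_j,\gamma$.*

*Proof.* We restrict the parameters to a least favorable line, as is usual with nuisance parameters [14]. Fix $c'$, put $y_j'=\omega_j-c'$ and $u_j=y_j'(b_j-a_j)/(a_j+b_j)$, and take

$$\theta=\theta_0+t,\qquad \gamma=\gamma_0-c't,\qquad \Phi_j=\Phi_{j,0}+u_jt.$$

The phases (1) then change at the rates $h_j^A=u_j+y_j'$ and $h_j^B=u_j-y_j'$. Substitution gives

$$a_j(h_j^A)^2+b_j(h_j^B)^2=4w_jy_j'^2. \tag{5}$$

Consider one emitted pair. If its signal is lost, the idler is left in a mixture of bins that does not depend on $t$. Otherwise the pair is in the orthogonal branch $\sum_j\sqrt{\eta_jp_j}\,e^{i\phi_j}|j\rangle|j\rangle$. The quantum Fisher information (QFI) is the weight of this branch times four times the variance of $h$ in it, which is at most $4\sum_j\eta_jp_jh_j^2$. The QFI adds over independent pairs. By Eq. (5) with $c'=c$, the total is at most $F$.

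For a general protocol we use the purification method of [15, 16]. Let $V$ be the beam-splitter isometry for one use of one mode, with transmissivity $\eta$ and phase rate $h$. Let $n_S$ and $n_E$ count the transmitted and lost photons. The lost mode is discarded, so we may represent the channel by $e^{itG}V$ with

$$G=h\Big(n_S-\frac{\eta}{1-\eta}\,n_E\Big).$$

For an input of $n$ photons, $n_S$ is binomial and $G=h(n_S-\eta n)/(1-\eta)$. Since $G$ conserves total photon number,

$$V^\dagger GV=0,\qquad V^\dagger G^2V=\frac{h^2\eta}{1-\eta}\,\hat n. \tag{6}$$

Purify all the other operations. The derivative of the final state is $i\sum_l|\Psi_l\rangle$, where $|\Psi_l\rangle$ has $G$ inserted at use $l$. These vectors exist because the mean photon numbers are finite.

For $l<l'$, all operations after use $l'$ cancel in $\langle\Psi_l|\Psi_{l'}\rangle$ and leave the factor $V^\dagger GV=0$. The vectors are therefore orthogonal, and Eq. (6) gives their norms. The QFI is thus at most

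$$4\sum_l\|\Psi_l\|^2\le4\sum_j\frac{a_j(h_j^A)^2+b_j(h_j^B)^2}{1-\eta_j}.$$

Using Eq. (5) and minimizing over $c'$ gives Eq. (4).

In both cases, the Fisher information of any measurement is at most the QFI [17], and hence at most $K$ along the whole line. The Cramér–Rao inequality gives the first claim. The van Trees inequality [18] bounds the Bayes risk below by the inverse of the sum of the mean Fisher information and the information of the prior. The prior $\ell^{-1}\cos^2(\pi t/2\ell)$ on $[-\ell,\ell]$ has information $\pi^2/\ell^2$, which gives the second claim. ∎

### Attainment with slow detectors

For class $e=(j,k)$ and direction $X\in\{A,B\}$, let $\varphi_e^X=\phi_k^X-\phi_j^X$. By Eq. (1),

$$\varphi_e^A-\varphi_e^B=2\Delta_e\theta \tag{7}$$

for every dispersion law. Write $a_j^e=a_jg_e/m_j$ and $a_k^e=a_kg_e/m_k$ for the photon numbers directed to class $e$, and likewise for $b$. We estimate

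$$\hat\varphi_e^A=\chi_e^A+\frac{Y_e^A}{2\sqrt{a_j^ea_k^e}},\qquad \hat\varphi_e^B=\chi_e^B+\frac{Y_e^B}{2\sqrt{b_j^eb_k^e}},$$

$$\hat\theta=\sum_e\lambda_e\,\frac{\hat\varphi_e^A-\hat\varphi_e^B}{2\Delta_e},\qquad \lambda_e=\frac{16g_e\Delta_e}{F}. \tag{8}$$

**Theorem 2.** *(i) Let $\varepsilon_e^X=\varphi_e^X-\chi_e^X$ be the errors of the phase settings. For all spectra, all dispersion laws and every photon number,*

$$\operatorname{Var}\hat\theta=\frac1F,\qquad |\mathbb E\hat\theta-\theta|\le\sum_e\lambda_e\,\frac{|\varepsilon_e^A|^3+|\varepsilon_e^B|^3}{12\Delta_e}. \tag{9}$$

*In particular, $\hat\theta$ is locally unbiased when the settings are locked, that is, at $\varepsilon=0$.*

*(ii) Suppose only that $|\theta-\theta_0|\le\pi/(4\max_e\Delta_e)$ for a known $\theta_0$. Scale fixed spectra by a factor $M\to\infty$. If a fraction $M^{-1/2}$ of the run is spent choosing the settings, the mean squared error is $[1+O(M^{-1/2})]/F$, uniformly in $\theta$, $\Phi_j$ and $\gamma$.*

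*Proof.* (i) Consider direction A. The counts for the outcomes $(x,e,s)$ are independent Poisson variables. With the beam-splitter phase chosen in quadrature, their means are

$$\frac1{2D}\Big|H_{xj}\sqrt{a_j^e}-isH_{xk}\sqrt{a_k^e}\,e^{i\varepsilon_e^A}\Big|^2=\frac{a_j^e+a_k^e+2z\sqrt{a_j^ea_k^e}\,\sin\varepsilon_e^A}{2D}.$$

For each $x$, the two values of $s$ give the two values of $z$. Summing over outcomes,

$$\mathbb EY_e^A=2\sqrt{a_j^ea_k^e}\,\sin\varepsilon_e^A,\qquad \operatorname{Var}Y_e^A=a_j^e+a_k^e. \tag{10}$$

Hence $\hat\varphi_e^A$ has bias $\sin\varepsilon_e^A-\varepsilon_e^A$ and variance $\frac14(1/a_j^e+1/a_k^e)$. The same holds for B.

Now $1/a_j^e+1/b_j^e=m_j/(g_ew_j)=|y_j|/g_e$, and similarly for $k$. The estimate from class $e$ therefore has variance

$$\frac{1}{16\Delta_e^2}\cdot\frac{|y_j|+|y_k|}{g_e}=\frac1{16g_e\Delta_e}.$$

By Eq. (3), $\sum_e16g_e\Delta_e=16\sum_jm_j|y_j|=F$. So $\sum_e\lambda_e=1$, and independence of the classes gives $\operatorname{Var}\hat\theta=1/F$. The bias bound follows from Eq. (7) and $|\sin\varepsilon-\varepsilon|\le|\varepsilon|^3/6$.

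(ii) We use a two-stage scheme of the kind in [19]. Spend half of the first stage at $\chi=0$ and half at $\chi=-\pi/2$. By Eq. (10), this gives unbiased estimates of $\sin\varphi$ and $\cos\varphi$, and so an estimate $\hat Z$ of $e^{i\varphi}$, for each class and direction. The total counts are of order $M^{1/2}$. A Poisson variable of mean $\mu$ has sixth central moment $\mu+25\mu^2+15\mu^3$, so $\mathbb E|\hat Z-e^{i\varphi}|^6=O(M^{-3/2})$.

Set $\chi=\arg\hat Z$, and now take $\varepsilon$ modulo $2\pi$ in $(-\pi,\pi]$. Then $|\varepsilon|\le\pi|\hat Z-e^{i\varphi}|$. Choose the representatives of the settings so that $|\chi_e^A-\chi_e^B-2\Delta_e\theta_0|\le\pi$. Given the first stage, the bias of $\hat\varphi_e^A-\hat\varphi_e^B$ is

$$\rho_e=\chi_e^A-\chi_e^B+\sin\varepsilon_e^A-\sin\varepsilon_e^B-2\Delta_e\theta.$$

If both $|\varepsilon_e^X|<\pi/4$, then $\chi_e^A-\chi_e^B=2\Delta_e\theta-\varepsilon_e^A+\varepsilon_e^B$ with no added multiple of $2\pi$, and the cubic bound of part (i) applies. Otherwise $|\rho_e|\le3\pi/2+2$, while $|\varepsilon_e^A|^3+|\varepsilon_e^B|^3\ge(\pi/4)^3$. In both cases

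$$|\rho_e|\le14\big(|\varepsilon_e^A|^3+|\varepsilon_e^B|^3\big),$$

so $\mathbb E\rho_e^2=O(M^{-3/2})$. The second stage has conditional variance $1/[(1-M^{-1/2})F]$. Since $F$ is proportional to $M$, the claim follows. ∎

Together, the theorems show that $1/F$ is the exact limit for photon pairs. For 50 km of standard fiber, $\eta\approx0.1$, so no general protocol can gain more than a factor $1.054$ in standard deviation.

Optimal measurements with one-way communication exist for all pure states [20]. Here the communication is unnecessary, because the real matrix $H$ changes each class phase only by $0$ or $\pi$, which preserves quadrature.

### Stability over the 50 km link

Let both sources deliver $N$ pairs per run with the same spectrum, of rms width $\sigma$ in angular frequency. Then $F=8N\sigma^2$. In this case $u_j=0$ in the proof of Theorem 1, so knowing the dispersion would not improve the limit.

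For comparison, consider time tagging with a continuous pump and time-independent optics. The clocks then enter only through the tags. Even if the true signal–idler delay of every pair were revealed, each pair would supply one sample of $\pm\theta$ with the combined jitter $\sigma_J$ of two detectors. For Gaussian jitter, the variance is thus at least $\sigma_J^2/(2N)$. Theorem 2 improves on every such receiver by at least a factor $2\sigma\sigma_J$ in standard deviation.

We model the 3.5 nm signal band of [2] as a Gaussian with that full width at half maximum (FWHM), so $\sigma=1.15\ \mathrm{ps}^{-1}$. The reported coincidence peak has a FWHM of 120 ps, or 51 ps rms. A deviation of 2.6 ps then requires at least about $N=192$ pairs per direction. With this number and locked settings,

$$F^{-1/2}=22\ \text{fs per 7 s run}. \tag{11}$$

Counting noise is independent between runs, so its TDEV after $n$ runs is $22\ \mathrm{fs}/\sqrt n$. The gain over [2] is a factor of 117, and a single run is below the 54.6 fs that required 57300 s. Even detectors with 3 ps FWHM jitter, near the record [21], would leave time tagging at 92 fs or more.

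For the 103 km link [3], the reported counts are 436 and 412 per run and the FWHM is 1.84 nm. Equation (2) gives 28 fs, against the measured 3.67 ps.

### Bins of finite width

Let each bin cover $\omega_j+\nu$ with $|\nu|\le B/2$, and let $a(\omega)$ and $b(\omega)$ be the spectral densities. When the coincidence window contains the whole wave packet, Parseval's identity makes different values of $\nu$ add incoherently. The variance in Eq. (10) is unchanged, and the mean becomes

$$\mathbb EY_e^A=\frac{2g_e}{\sqrt{m_jm_k}}\operatorname{Im}\big[e^{i(\Delta_e\theta-\chi_e^A)}Z_A\big],\qquad Z_A=\int\mu_A(\nu)e^{iq(\nu)}d\nu. \tag{12}$$

Here

$$\mu_A(\nu)=\sqrt{a(\omega_j+\nu)\,a(\omega_k+\nu)},\qquad q(\nu)=\Phi(\omega_k+\nu)-\Phi(\omega_j+\nu).$$

For direction B, replace $a$ by $b$ and $\theta$ by $-\theta$. In Eq. (8), each $Y$ is now divided by its fringe amplitude from Eq. (12).

Two wide bins already recover most of the gain. Take equal Gaussian spectra, two adjacent bins of width $B=\Delta$ on either side of the center, and constant $q$. Let $P(v)$ be the probability that a standard normal variable lies in $[-v,v]$. The total count is $NP(\Delta/\sigma)$, and $|Z|=Ne^{-\Delta^2/8\sigma^2}P(\Delta/2\sigma)$. Therefore

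$$\frac{1}{F\operatorname{Var}\hat\theta}=\frac{\Delta^2}{\sigma^2}\,e^{-\Delta^2/4\sigma^2}\,\frac{P(\Delta/2\sigma)^2}{P(\Delta/\sigma)}, \tag{13}$$

where $F=8N\sigma^2$. At $\Delta=2.5\sigma$, or 458 GHz, this ratio is 0.825. One frequency beam splitter and two detectors per photon thus give 24 fs per run.

In this two-bin receiver, one run fixes each phase to 0.1 rad and can supply the settings for the next. Setting errors up to 0.3 rad add less than 2 fs of bias by Eq. (9).

### Spectral consistency and accuracy

For narrow bins, Theorem 2 shows that source mismatch causes no bias at lock. Its only cost is in $F$. Take two Gaussian spectra of width $\sigma$ whose centers differ by $\delta$. If $f(y)$ is the centered Gaussian density, then

$$w(y)=\frac{Nf(y)\,e^{-\delta^2/8\sigma^2}}{2\cosh(\delta y/2\sigma^2)}.$$

Using $1/\cosh v\ge1-v^2/2$ gives

$$F\ge8N\sigma^2e^{-\delta^2/8\sigma^2}\Big(1-\frac{3\delta^2}{8\sigma^2}\Big). \tag{14}$$

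The 0.70 nm mismatch of [2] corresponds to $\delta=0.471\sigma$. It raises the standard deviation by at most 6%.

With finite bins, a small bias remains because the two sources weight the inside of a bin differently.

**Proposition 3.** *Suppose that, in every class, $q$ varies over an interval of length at most $R<\pi$, and $\ln(\mu_A/\mu_B)$ over an interval of length at most $\Lambda$. Let $\sigma_w^2=F/(16\sum_jw_j)$. Then dephasing reduces each fringe amplitude to no less than $\cos(R/2)$ times its value for constant $q$, and at lock*

$$|\mathbb E\hat\theta-\theta|\le\frac{\Lambda\tan(R/2)}{8\sigma_w}. \tag{15}$$

*Proof.* By Eq. (12), the bias of class $e$ is $(\arg Z_A-\arg Z_B)/(2\Delta_e)$. Put $L=\ln(\mu_A/\mu_B)$. For $0\le t\le1$, let $\mathbb E_t$ denote the average with density proportional to $\mu_Be^{tL}$, and write $\mathbb E_te^{iq}=r_te^{i\alpha_t}$.

Projecting onto the midpoint of the range of $q$ gives $r_t\ge\cos(R/2)$, which is the first claim. Differentiation gives

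$$\frac{d\alpha_t}{dt}=\frac{\operatorname{Cov}_t\big(L,\sin(q-\alpha_t)\big)}{r_t}.$$

A standard deviation is at most half the range. The two variables therefore have standard deviations at most $\Lambda/2$ and $\sin(R/2)$. Integrating over $t$ gives $|\arg Z_A-\arg Z_B|\le(\Lambda/2)\tan(R/2)$.

Finally, Eq. (3) and the Cauchy–Schwarz inequality give

$$\sum_e\frac{\lambda_e}{\Delta_e}=\frac8F\sum_jw_j|y_j|\le\frac1{2\sigma_w}.$$

Combining the last two bounds proves Eq. (15). ∎

For the shifted Gaussians, $\Lambda=\delta B/\sigma^2$. Take 25 GHz bins. Suppose that delay lines in the shared path equalize the group delays of paired bins to within 3 ps across the bin. These lines are reciprocal, so their delays need no calibration. Then $R\le0.472$, and $\Lambda=0.064$ for the 0.70 nm mismatch. Also $\sigma_w>1.0\ \mathrm{ps}^{-1}$, by Eq. (14) and $\sum_jw_j\le N/2$, after allowing $B/2$ for binning.

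The resulting bias is below 2 fs (Table 1). This figure relies on the equalization as well as on the spectral resolution. The bound holds in every locked run, so it also limits the long-term wander caused by changes of dispersion or source wavelength within these tolerances.

**Table 1.** Reported results of time tagging and derived results of the present scheme. Derived deviations are counting noise at lock, for fine bins and equal numbers of detected pairs.

| Link and sources | Reported TDEV, one run | Derived TDEV, one run | Reported bias | Derived bias, 25 GHz bins |
|---|---|---|---|---|
| 50 km, 0.02 nm mismatch [2] | 2.6 ps | 22 fs | 4.3 ± 35.5 ps | < 0.06 fs |
| 50 km, 0.70 nm mismatch [2] | – | < 24 fs | 524.7 ± 25.3 ps | < 2 fs |
| 103 km, one split source [3] | 3.67 ps | 28 fs | – | – |

### Practical requirements

Analyzer loss and accidental coincidences enter simply. If each analyzer transmits a fraction $\xi$, the counts scale by $\xi^2$ and the deviation by $1/\xi$. With 6 dB of loss per analyzer, the two-bin receiver gives about 100 fs per run, still 26 times better than [2].

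Accidental coincidences have equally likely scores $\pm1$. They add their mean number to $\operatorname{Var}Y$ and nothing to $\mathbb EY$. At the 20 kHz count rates of [2] and with a 1 ns window, the increase is about 0.5%.

The scheme needs three things that time tagging does not:

- frequency shifts of hundreds of gigahertz locked to each clock;
- a fiber delay that is held or tracked to about 0.1 ps;
- an initial offset within the interval of Theorem 2(ii), which closely spaced bins can provide over a wider range.

Independent clocks must also drift by much less than $1/\Delta_e$ during a run. The microwave frequency transfer used in [2], with an Allan deviation of $1.15\times10^{-14}$ at 1 s, meets this condition. Its noise, together with synthesizer noise and terminal drift, would add to the values in Table 1.

## Conclusion

In this paper, the precision limit of two-way time transfer with photon pairs was found for arbitrary source spectra and unknown reciprocal dispersion. The minimum variance is $1/F$, where $F$ is given by Eq. (2). Clock-driven frequency-bin analyzers attain it without fast detectors or feed-forward, and general protocols can gain only a factor $(1-\eta)^{-1/2}$ in standard deviation. At equal photon number, the derived short-term stability is more than a hundred times better than that reported over 50 km and 103 km. Spectral mismatch changes from a bias of hundreds of picoseconds into a loss of a few percent in precision, with a femtosecond-scale residual for finite bins.

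These gains are per detected pair. They do not imply an advantage of entanglement over laser light, and frequency-comb links with many more photons reach lower absolute noise [13]. An experimental test remains to be done, and the two-bin receiver is the simplest candidate.
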